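\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
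\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Good reduction of ramified unitary Shimura varieties of signature $(n-1,1)$ at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all levels at which a compact unitary Shimura variety of signature $(n-1,1)$, $n\geq3$, has potentially good reduction at a ramified place of local degree one and residue characteristic $p\geq5$. No restriction is imposed on the level at that place or on the shape of the model. Besides the known exotic smooth levels there is exactly one case, and it is not parahoric: the spinor double cover of the Picard modular surface of self-dual level. In every dimension we construct a model of the spinor cover with only ordinary double points, and we use the Bruhat--Tits stratification to show that its special fiber contains no rational curve.
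\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the existence of smooth integral models of unitary Shimura varieties of signature $(n-1,1)$, at a place that ramifies in the quadratic extension. Background on the problem of good reduction of Shimura varieties can be found in \cite{HPR}.

At a ramified place there is no hyperspecial level. Pappas \cite{Pap} showed that the natural model of self-dual level has isolated singularities, and Kr\"amer \cite{Kra} resolved them to a semistable model. Pappas--Rapoport \cite[\S5.3]{PR} and Richarz \cite[Prop.~4.16]{Arz} then found that the $\pi$-modular and almost $\pi$-modular levels give smooth models. This is known as exotic good reduction. The basic locus was described by Rapoport--Terstiege--Wilson \cite{RTW} at self-dual level, and by He--Luo--Shi \cite{HLS}, as a scheme, at every vertex level.

He--Pappas--Rapoport \cite[\S1]{HPR} distinguish two forms of the question of good reduction. One asks when the standard model at parahoric level is smooth, and they answer it under tameness hypotheses. The other asks for which levels there is \emph{some} smooth model. They note that this is known for modular curves, and regard the extension to other Shimura varieties as out of reach. Later work has produced further particular models, see for instance \cite{HLS2,PR2,YZZ}. A classification has to deal with models that have no moduli interpretation and no local model.

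\medskip
We answer the second question for ramified unitary groups of signature $(n-1,1)$. Let $X_K$ be a compact connected Shimura variety for $\SU(V)$, let $v$ be a ramified place of local degree one above $p\geq5$, and let $K_v\subset\SU(V_v)$ be any compact open subgroup. Write $K_L$ for the stabilizer of a vertex lattice $L$. Theorem \ref{thm:main} says that $X_K$ has potentially good reduction exactly when
\[
K_v=K_L\ \text{ with $L$ of type } 2\lfloor n/2\rfloor,\qquad\text{or}\qquad n=3\ \text{ and }\ K_v=K_L^\spn\ \text{ with $L$ self-dual}.
\]
Here $K_L^\spn\subset K_L$ is the kernel of the spinor norm on $\SO(L/\pi L)$. The second case appears to be new. It has the unexpected feature that a surface with no smooth model acquires one when its level at $v$ is made deeper.

The proof has three parts. First, the residue discs of a smooth model are open balls, and this forces the Tate module to have large monodromy on them. Applied near two Newton strata, this shows that $K_v$ must be very close to a maximal compact subgroup (\S\ref{sec:levels}).

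Second, we study the double cover defined by the spinor norm (\S\ref{sec:spin}). Its normalized model is branched exactly at the worst points, where it has ordinary double points. For surfaces these admit a simultaneous resolution, which gives the new smooth model. In every dimension, the cover of a Bruhat--Tits stratum has the equations $Z^{(p)}-Z=xx^t$. They show that the special fiber has no rational curves. Every smooth model therefore maps to this one, and can be studied locally.

Third, the remaining levels are excluded by the weights of nearby cycles or by a Jacobian computation (\S\ref{sec:proof}). The last two parts rest on the description of the strata and their intersections in \cite{HLS}.

\begin{remark}
We do not classify the levels when $p\leq3$, when $v$ has local degree greater than one, or when the Shimura variety is not compact. The results on the spinor cover do include $p=3$.
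\end{remark}

Several of the tools are classical. Simultaneous resolution of double points goes back to Atiyah and Brieskorn, and to Artin \cite{Art} for algebraic spaces. Extending rational maps in the absence of rational curves is an idea of Abhyankar \cite{Abh}, see also \cite[Prop.~6.2]{GLL}. Lemma \ref{lem:lift} is a ramified instance of the Hodge--Newton filtration, cf.\ \cite{MV}. The proof of Proposition \ref{prop:planes} is in the spirit of Igusa's monodromy theorem.

\subsection{Notation}
\begin{itemize}
\item We fix an odd prime $p$ and embeddings of $\ov\Q$ in $\mathbb C$ and in $\ov\Q_p$. We put $\F=\ov\F_p$.
\item $E/E_0$ is a CM extension with $E_0\neq\Q$, and $\varphi_0:E\to\ov\Q$ is an embedding. It induces a $p$-adic place $v$ of $E_0$. We assume that $E_{0,v}=\Q_p$ and that $F=E_v$ is a ramified quadratic extension of $\Q_p$. We fix a uniformizer $\pi\in F$ with $\bar\pi=-\pi$.
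\item $(V,(\,,\,))$ is a hermitian space over $E$ of dimension $n\geq3$. Its signature is $(n-1,1)$ at $\varphi_0$ and $(n,0)$ at the other real places. We put $G=\SU(V)$ and $G_v=G(E_{0,v})$.
\item A \emph{vertex lattice} is an $O_F$-lattice with $\pi L^\sharp\subseteq L\subseteq L^\sharp$, where $L^\sharp$ is the hermitian dual. Its \emph{type} is the even integer $\dim L^\sharp/L$. For $L\subset V_v$, its stabilizer in $G_v$ is $K_L$. Every compact subgroup of $G_v$ lies in some $K_L$.
\item For a nonzero isotropic vector $e\in V_v$, we let $N_e\subset G_v$ be the group of elements that fix $e$ and act trivially on $e^\perp/Fe$. For a compact open $K_v\subset G_v$, we let $K_v^\circ$ be the closed subgroup generated by all the $K_v\cap N_e$. It is open and normal in $K_v$.
\item $M\subset\ov\Q_p$ is a finite extension of $F$, which we enlarge whenever necessary. It has uniformizer $\varpi$ and completed maximal unramified extension $\breve M$, and $C$ is an algebraic closure of $\breve M$.
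\item For $\cX$ over $O_M$, the geometric special fiber is $\ov\cX$, and $\Psi$ is the complex of nearby cycles of $\Q_\ell$, with $\ell\neq p$. Complete local rings are taken at $\F$-points and are $O_{\breve M}$-algebras. A \emph{rational curve} is the image of a nonconstant morphism from $\bP^1$.
\end{itemize}

\section{Statements of the main results}

\subsection{The classification}
Let $K=K_vK^v\subset G(\mathbb A_{E_0,f})$ be compact open. We always assume that $K^v$ lies in a principal congruence subgroup of some level $N\geq3$ prime to $p$. The quotient of the complex $(n-1)$-ball by $G(E_0)\cap K$ is a smooth connected projective variety with a canonical model over $\ov\Q$. We write $X_K$ for its base change to $\ov\Q_p$.

\begin{definition}
We say that $X_K$ has \emph{potentially good reduction} if, for some $M$, there is a smooth proper algebraic space $\cU$ over $O_M$ with $\cU\otimes\ov\Q_p\cong X_K$. We call $\cU$ a \emph{smooth model}.
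\end{definition}

If $L$ is self-dual, then $L/\pi L$ is a nondegenerate quadratic space over $\F_p$. The spinor norm defines a subgroup of index two,
\[
K_L^\spn=\ker\bigl(K_L\longrightarrow\SO(L/\pi L)\longrightarrow\F_p^\times/\F_p^{\times2}\bigr).
\]

\begin{theorem}\label{thm:main}
Assume $p\geq5$. Then $X_K$ has potentially good reduction if and only if one of the following holds:
\begin{enumerate}
\item $K_v=K_L$ for a vertex lattice $L$ of type $2\lfloor n/2\rfloor$;
\item $n=3$, and $K_v=K_L^\spn$ for a self-dual lattice $L$.
\end{enumerate}
\end{theorem}

In particular, if $n$ is even and $V_v$ is not split, no level has potentially good reduction.

\subsection{The spinor cover}
Let $L$ be self-dual and let $\cX_L$ be the model of $X_{K_LK^v}$ recalled in \S\ref{sec:vertex}. Let $\cX_L^\spn$ be its normalization in the double cover $X_{K_L^\spn K^v}$.

\begin{theorem}\label{thm:spin}
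Let $p\geq3$, and let $M$ be sufficiently large.
\begin{enumerate}
\item The morphism $\cX_L^\spn\to\cX_L$ is \'etale away from the worst points. There is a single point above each worst point. Near it, $\cX_L^\spn$ is \'etale locally isomorphic to
\begin{equation}\label{eq:odp}
\Spec O_M[y_1,\dots,y_n]/(y_1^2+\dots+y_n^2-2\pi)
\end{equation}
at the origin, and the covering involution is $y\mapsto-y$. Elsewhere $\cX_L^\spn$ is smooth.
\item The geometric special fiber of $\cX_L^\spn$ contains no rational curve. If $\cU$ is regular, flat and of finite type over $O_M$, every $M$-morphism from its generic fiber to that of $\cX_L^\spn$ extends to $\cU$.
\item If $n=3$, then $X_{K_L^\spn K^v}$ has a smooth model, obtained by replacing each singular point of $\cX_L^\spn$ by a projective line. After replacing $K^v$ by a suitable open subgroup, this model can be chosen to be a projective scheme.
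\end{enumerate}
\end{theorem}

\begin{remark}
For odd $n$, the singularities \eqref{eq:odp} have even relative dimension. By the Picard--Lefschetz formula \cite[XV]{SGA7}, inertia then acts through a finite quotient on the $\ell$-adic cohomology of the spinor cover. For $n\geq5$ there is nevertheless no smooth model. So finiteness of monodromy does not detect the levels in Theorem \ref{thm:main}.
\end{remark}

\section{Integral models}
This section recalls the models of vertex level and proves the general lemmas that compare them with a smooth model.

\subsection{Models of vertex level}\label{sec:vertex}
Let $L\subset V_v$ be a vertex lattice of type $h$. Consider the PEL moduli scheme of \cite[Ch.~6]{RZ} (see also \cite{RSZ}) with principal level $N$, with the lattice $L$ at $v$, and with self-dual lattice chains fixed by $K^v$ at the other places above $p$. Take the flat closure of its generic fiber over $O_M$. This scheme is projective because $V$ is anisotropic, and it is normal by \cite{PZ}.

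The variety $X_{K_LK^v}$ is a finite \'etale cover of one component of the geometric generic fiber. Let $\cX_L$ be the normalization of the corresponding component in this cover, and let $A$ be the universal abelian scheme.

At a place $v'\neq v$ above $p$, the flat local model is $\Spec O_M$. So $A[v'^\infty]$ is constant over every complete local ring. For large $M$, it follows that $\cX_L$ is \'etale over the flat moduli scheme, and that shrinking $K^v$ gives finite \'etale covers of $\cX_L$.

Put $\cH=A[v^\infty]$. It is a polarized $p$-divisible group of height $2n$ with an action of $O_F$. Over a flat $O_M$-algebra, we say that a $p$-divisible group with $O_F$-action has \emph{signature} $(a,b)$ if $\pi$ acts on its Lie algebra, after inverting $p$, with eigenvalues $\pi$ and $-\pi$ of multiplicities $a$ and $b$. Thus $\cH$ has signature $(n-1,1)$. A point of $\ov\cX_L$ is \emph{basic} if $\cH$ is isoclinic there.

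By \cite[Ch.~6]{RZ}, the basic locus is uniformized by the Rapoport--Zink space $\cN=\cN_n^{[h]}$ of \cite{HLS}. Let $\bV$ be the associated nearby hermitian space. We need the following part of the Bruhat--Tits stratification; $\Phi$ denotes Frobenius.

\begin{proposition}[{\cite[\S\S2.2--2.3, \S7.4]{HLS}}]\label{prop:BT}
Assume $h\neq n$. Then $\cN$ is connected, and its worst points are indexed by the vertex lattices of type $h$ in $\bV$.
\begin{enumerate}
\item Let $h=0$. Then $\cN_{\rm red}$ is the union of closed subschemes $\cZ(\Lambda)$, for vertex lattices $\Lambda\subset\bV$. The scheme $\cZ(\Lambda)$ is isomorphic to the variety $S_\Lambda$ of Lagrangians $\mathcal V\subset(\Lambda^\sharp/\Lambda)\otimes\F$ for which $\mathcal V\cap\Phi\mathcal V$ has codimension at most one in $\mathcal V$. The worst points on it are the $\F_p$-points of $S_\Lambda$.
\item Let $h=n-2$, with $V_v$ not split. Then $\bV$ contains a vertex lattice $\Lambda$ of type $n$, and $\cZ(\Lambda)\cong\bP((\Lambda^\sharp/\Lambda)\otimes\F)$ is an irreducible component of the special fiber. It meets the other branches of the special fiber along the hypersurface $\langle x,\Phi x\rangle=0$, where $\langle\,,\,\rangle$ is the symplectic form on $\Lambda^\sharp/\Lambda$. Its intersection with any other irreducible component of $\cN_{\rm red}$ is empty or an $\F_p$-rational linear subspace.
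\end{enumerate}
\end{proposition}

The local structure of $\cX_L$ is given by the theory of local models.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item \textup{(\cite[\S5.3]{PR}, \cite[Prop.~4.16]{Arz})} If $h=2\lfloor n/2\rfloor$, then $\cX_L$ is smooth.
\item \textup{(\cite[\S4]{Pap})} If $h=0$, then $\cX_L$ is smooth away from the worst points. At a worst point it is \'etale locally the scheme of symmetric $n\times n$ matrices $T$ with $\wedge^2T=0$ and $\operatorname{tr}T=2\pi$. Via $T=(y_iy_j)$, this is the quotient of \eqref{eq:odp} by $y\mapsto-y$. In particular, $\ov\cX_L$ is normal, hence irreducible.
\item \textup{(\cite{HLS2})} If $h=n-2$, then away from the worst points $\cX_L$ is smooth or has the \'etale local equation $t_1t_2=\pi$.
\end{enumerate}
\end{proposition}

\subsection{Rational curves}

\begin{lemma}\label{lem:basic}
Every rational curve in $\ov\cX_L$ lies in the basic locus and lifts to $\cN$.
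\end{lemma}
\begin{proof}
An abelian scheme over $\bP^1_\F$ has trivial $\ell$-adic monodromy, so it is isogenous to a constant one \cite[Thm.~2.1]{Oor}. The curve therefore lifts to the flat Rapoport--Zink space of one of its points. Our group datum is fully Hodge--Newton decomposable, so every non-basic Rapoport--Zink space has zero-dimensional reduced locus \cite{GHN}.
\end{proof}

Let $\cU$ be a regular algebraic space, flat and of finite type over $O_M$. Let $\cX$ be a projective $O_M$-scheme, and suppose given a morphism between the generic fibers. Let $\Gamma$ be the normalization of the closure of its graph, with projections
\begin{equation}\label{eq:graph}
\cU\xleftarrow{\ a\ }\Gamma\xrightarrow{\ b\ }\cX.
\end{equation}

\begin{lemma}\label{lem:graph}
Let $\gamma\in\Gamma(\F)$. If $b(\gamma)$ lies on no rational curve of $\ov\cX$, then $a$ is an isomorphism over a neighborhood of $a(\gamma)$.
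\end{lemma}
\begin{proof}
The claim is \'etale local on $\cU$, so we may assume that $\cU$ is a scheme. The morphism $a$ is projective and birational with regular target. Its exceptional locus therefore has pure codimension one, and each component of that locus is ruled over its image \cite[\S VI.1]{Kol}. Rational curves specialize to unions of rational curves. So every point of the exceptional locus lies on a rational curve contracted by $a$. Since $b$ is finite on the fibers of $a$, the point $\gamma$ is not exceptional. Now apply Zariski's main theorem.
\end{proof}

\begin{lemma}\label{lem:weights}
Suppose that $\cU$ is smooth and proper over $O_M$, and that the morphism of generic fibers is finite, \'etale and surjective. Let $Z\subset\ov\cX$ be a closed subset containing all rational curves of $\ov\cX$. Then $H^i(Z,\Psi)$ has Frobenius weights at most $i$.
\end{lemma}
\begin{proof}
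By Lemma \ref{lem:graph}, $b^{-1}(Z)$ contains all positive-dimensional fibers of $a$. So $b^{-1}(Z)=a^{-1}(Z')$ for a closed subset $Z'\subset\ov\cU$. Nearby cycles commute with proper pushforward, and $\cU$ is smooth. Hence
\[
H^i(Z,\Psi(b_*\Q_\ell))=H^i(b^{-1}(Z),\Psi)=H^i(Z',\Q_\ell).
\]
The last group has weights at most $i$, because $Z'$ is proper. On the generic fiber, $\Q_\ell$ is a direct summand of $b_*\Q_\ell$.
\end{proof}

\subsection{Non-basic points}
Let $X_\infty=\varprojlim_{K_v}X_{K_vK^v}$. By strong approximation it is a connected $K_v$-torsor over $X_K$. On it, the rational Tate module of $\cH$ is identified with $V_v$. The group $G_v$ acts on $X_\infty$ and changes $A$ only by quasi-isogenies. A point $z\in X_\infty(\ov\Q_p)$ gives a $p$-divisible group $\cH_z$ over $\ov\Z_p$.

\begin{lemma}\label{lem:CM}
The basic locus of $\cX_L$ is nonempty. Let $W\subset V_v$ be totally isotropic of dimension $r\in\{1,2\}$. Then there is $z\in X_\infty(\ov\Q_p)$ such that $W$ is the rational Tate module of a $p$-divisible subgroup of $\cH_z$ of dimension $r+1$ with isoclinic reduction.
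\end{lemma}
\begin{proof}
An $E$-rational negative line gives a point where $\cH$ is isogenous to a product of Lubin--Tate groups of $F$. Its reduction is basic.

The group $G_v$ is transitive on totally isotropic subspaces of dimension $r$, so it suffices to treat one $W$. Let $k\supset E$ be a Galois number field over which $X_{K_LK^v}$ and $A$ are defined. By weak approximation, choose a regular semisimple skew-hermitian endomorphism $x$ of $V$ such that:
\begin{itemize}
\item $x$ is elliptic at $\varphi_0$;
\item at $v$ we have $F[x]=F'\times F'\times F^{n-2r}$, where $[F':F]=r$ and the involution exchanges the first two factors;
\item its characteristic polynomial is irreducible at some other place that splits completely in $k$.
\end{itemize}
Then $E'=E[x]$ is a CM field, linearly disjoint from $k$ over $E$. The fixed point of $x$ in the ball has complex multiplication by $E'$. Its CM type contains one embedding $\psi$ above $\bar\varphi_0$, and all embeddings above $\varphi_0$ except $\bar\psi$.

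Conjugating the point over $k$, we may arrange that $\psi$ induces the first factor $F'$. The corresponding isogeny factor of $\cH_z$ has complex multiplication by the field $F'$, so its reduction is isoclinic. It has dimension $r+1$, and its Tate module is totally isotropic of rank $r$.
\end{proof}

Call a point of $\ov\cX_L$ \emph{ordinary} if $\cH$ has a nonzero multiplicative part there. This is an open condition. The case $r=1$ of Lemma \ref{lem:CM} gives ordinary points.

Let $R$ be an $O_{\breve M}$-algebra such that $R\otimes C$ is a domain, with a morphism from $\Spec(R\otimes C)$ to $X_K$. Its \emph{geometric monodromy group} is the image of $\pi_1(\Spec(R\otimes C))$ in $K_v$.

\begin{lemma}\label{lem:ord}
Suppose in addition that $R$ is flat, complete, noetherian and local, with separably closed residue field. Suppose that $K_v\subset K_L$, and that the morphism to $\cX_L$ extends to $\Spec R$ and sends the closed point to an ordinary point. Then the Tate module of the multiplicative part of $\cH_R$ spans an isotropic line $Fe$, and the geometric monodromy group lies in $K_v\cap N_e$.
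\end{lemma}
\begin{proof}
The multiplicative part is $\mu_{p^\infty}\otimes O_F^r$, of signature $(r,r)$, so $r=1$. By the polarization, the \'etale quotient has rank one, $e$ is isotropic, and the connected part has rational Tate module $e^\perp$.

The middle graded piece has $O_F$-height $n-2$ and signature $(n-2,0)$. It is a strict $O_F$-module whose Faltings dual \cite{Fal} is \'etale. So it is a power of the Lubin--Tate group. All three graded pieces come from $O_{\breve M}$, and the geometric monodromy acts trivially on them.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R$ be a flat complete noetherian local $O_{\breve M}$-algebra with residue field $\F$, with a morphism $\Spec R\to\cX_L$. An $O_F$-stable $p$-divisible subgroup of $\cH_\F$ of height $4$ and dimension $3$ lifts uniquely to an $O_F$-stable subgroup $\cH_+\subset\cH_R$. It has signature $(2,1)$.
\end{lemma}
\begin{proof}
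Every $O_F\otimes R$-linear map $(O_F\otimes R)^2\to\Lie\cH_R$ has vanishing $4\times4$ minors. Indeed, this holds after inverting $p$, since the signature is $(n-1,1)$.

Suppose the subgroup has been lifted modulo $\mathfrak m^i$. Evaluate its covariant Dieudonn\'e crystal on $R/\mathfrak m^{i+1}$. This gives a free $O_F\otimes R/\mathfrak m^{i+1}$-module $D_+$ of rank two, with a map $D_+\to\Lie\cH_{R/\mathfrak m^{i+1}}$. The map lifts to one of the kind just considered, so its $4\times4$ minors vanish. It has rank three at the closed point.

Its kernel is therefore an $O_F$-stable direct summand of rank one, and it lifts the Hodge filtration. By Grothendieck--Messing theory the subgroup lifts modulo $\mathfrak m^{i+1}$. Pass to the limit. Uniqueness follows from rigidity of homomorphisms, and $(2,1)$ is the only possible signature.
\end{proof}

\section{Levels admitting a smooth model}\label{sec:levels}
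Throughout this section $p\geq5$. We show that a smooth model forces $K_v$ to contain many unipotent elements.

\subsection{Groups of rank one}
Let $P$ be a maximal compact subgroup of $\SL_2(F)$ or of $\SU_3(F/\Q_p)$. It fixes a vertex of the Bruhat--Tits tree, which is $(p+1)$-regular. Let $P\supset P_1\supset P_2\supset\cdots$ be the distinct terms of its Moy--Prasad filtration.

The quotient $P/P_1$ is $\SL_2(\F_p)$, except at a self-dual vertex of $\SU_3$, where it is $\SO_3(\F_p)$. Let $P'$ be the spinor kernel in this exceptional case, and $P'=P$ otherwise.

\begin{lemma}\label{lem:rankone}
Let $I\subset P$ be a closed subgroup which is topologically generated by unipotent elements and is transitive on the ends of the tree. Then $I=P'$.
\end{lemma}
\begin{proof}
The image of $I$ in $P/P_1$ is generated by elements of order $p$ and is transitive on the $p+1$ neighboring vertices. So it is $P'/P_1$.

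Choose a unipotent element $u\in I\setminus P_1$. It fixes an end, hence a vertex at distance two. The $p(p+1)$ vertices at distance two form one orbit of $I$, and $P_2$ acts trivially on them. So $p^2$ divides the order of $IP_2/P_2$. Since $p^2$ does not divide $|P/P_1|$, the image of $I\cap P_1$ in $P_1/P_2$ is nonzero.

As representations of $\SL_2(\F_p)$, the quotients $P_i/P_{i+1}$ for $i\geq1$ repeat periodically as follows:
\[
\begin{array}{ll}
\SL_2(F): & \Sym^2;\\
\SU_3,\ \text{type }0: & \Sym^4,\ \Sym^2;\\
\SU_3,\ \text{type }2: & \Sym^1,\ \Sym^0,\ \Sym^1,\ \Sym^2.
\end{array}
\]
In the last two cases they are the graded pieces of $\mathfrak{sl}_3$ for an outer automorphism of order $2$ or $4$. The commutator induces the Lie bracket.

For $p\geq5$ all these representations are irreducible. The bracket of $P_1/P_2$ with $P_i/P_{i+1}$ is nonzero, so it spans $P_{i+1}/P_{i+2}$. By induction $I\cap P_i$ surjects onto $P_i/P_{i+1}$ for all $i\geq1$. Hence $I\supset P_1$.
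\end{proof}

\begin{lemma}\label{lem:circ}
If $L$ has type $2\lfloor n/2\rfloor$, then $K_L^\circ=K_L$. If $n$ is odd and $L$ is self-dual, then $K_L^\circ=K_L^\spn$.
\end{lemma}
\begin{proof}
In these cases $G_v$ is quasi-split and $K_L$ is a special parahoric subgroup. By Bruhat--Tits theory \cite{BT}, it is generated by its intersections with the root groups and with the maximal torus. Each root group lies in some $N_e$.

Since $G$ is simply connected, the torus is the product of its intersections with the rank one subgroups of the simple roots. These are copies of $\SL_2(F)$, together with one $\SL_2(\Q_p)$ or one $\SU_3$. Each meets $K_L$ in a maximal compact subgroup $P$.

The two opposite root groups of $P$ generate a subgroup that is transitive on the ends. This subgroup is $P$ for $\SL_2(\Q_p)$, and it is $P'$ in the other cases by Lemma \ref{lem:rankone}. So $K_L^\circ$ has index one in the first case of the lemma, and index at most two in the second. In the second case it lies in $K_L^\spn$, being generated by pro-$p$ groups.
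\end{proof}

\subsection{Monodromy on a smooth model}
For the rest of this section, assume that $X_K$ has a smooth model $\cU$. Its geometric special fiber is irreducible. Choose a vertex lattice $L$ with $K_v\subset K_L$, and let $h$ be its type.

Let $z$ be a point of $X_K$ whose reduction in $\cX_L$ is not basic. By Lemmas \ref{lem:basic} and \ref{lem:graph}, the rational map $\cU\dashrightarrow\cX_L$ is defined at the reduction of $z$ in $\cU$. Let $U^{\rm ord}\subset\ov\cU$ be the open set where this map is defined and has ordinary image. It is nonempty by Lemma \ref{lem:CM}, hence dense.

\begin{proposition}\label{prop:lines}
\begin{enumerate}
\item The variety $X_{K_v^\circ K'^v}$ has potentially good reduction for every open subgroup $K'^v\subset K^v$.
\item The group $K_v^\circ$ is transitive on the isotropic lines of $V_v$.
\item Either $h=2\lfloor n/2\rfloor$, or $h=0$, or $h=n-2$ and $V_v$ is not split.
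\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $R$ be the complete local ring of $\cU$ at a point of $U^{\rm ord}$. By Lemma \ref{lem:ord} and \S\ref{sec:vertex}, the cover $X_{K_v^\circ K'^v}\to X_K$ splits over $R\otimes C$. After enlarging $M$, the normalization of $\cU$ in this cover is \'etale over that point, hence over the generic point of the special fiber. By purity of the branch locus it is \'etale everywhere.

(2) By (1) we may assume $K_v=K_v^\circ$. Over the formal completion of $\cU$ along $U^{\rm ord}$, the multiplicative part of $\cH$ is a $p$-divisible subgroup. On the rigid generic fiber, its Tate module defines a locally constant function with values in the finite set of $K_v$-orbits of isotropic lines.

This rigid space is geometrically connected, so the function is constant. By the case $r=1$ of Lemma \ref{lem:CM}, it takes every value.

(3) Write $L=L_1\perp L_0$, where $L_1=\pi L_1^\sharp$ is a sum of $h/2$ hyperbolic planes and $L_0$ is self-dual. Suppose that $h>0$ and that $L_0/\pi L_0$ is isotropic. Then both summands contain primitive isotropic vectors, and only those of $L_1$ lie in $\pi L^\sharp$. This contradicts (2).

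So $h=0$, or $L_0/\pi L_0$ is anisotropic. In the latter case $n-h\leq2$, and $V_v$ is not split if $n-h=2$.
\end{proof}

\begin{proposition}\label{prop:planes}
Let $W\subset V_v$ be a totally isotropic plane. There is a closed subgroup $I\subset K_v$ such that:
\begin{enumerate}
\item $I$ preserves $W$, acts trivially on $W^\perp/W$, and has image $\SL(W\cap L)$ in $\mathrm{GL}(W)$;
\item for each line $Fe\subset W$, the image of $I\cap N_e$ is the full group of transvections in $\SL(W\cap L)$ that fix $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $z$ as in Lemma \ref{lem:CM}. Let $R$ be the complete local ring of $\cU$ at the reduction of $z$. It is a power series ring over $O_{\breve M}$, and $\Spec R$ maps to $\cX_L$. Let $I$ be its geometric monodromy group, based at $z$. Lemma \ref{lem:lift} gives $\cH_+\subset\cH_R$ with rational Tate module $W$, so $I$ preserves $W$.

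Let $R'$ be the completed strict henselization of $R$ at the prime $(\varpi)$, and let $I'\subset I$ be its geometric monodromy group. A finite quotient of $I$ in which $I'$ dies gives, after enlarging $M$, a cover of $\Spec R$ that is \'etale in codimension one. By purity this cover is trivial. So the conjugates of $I'$ topologically generate $I$.

The closed point of $\Spec R'$ is ordinary. By Lemma \ref{lem:ord} we have $I'\subset N_{e_0}$, where $Fe_0$ is the multiplicative line over $R'$. The quotient $\cH/\cH_+$ has signature $(n-3,0)$, so it has no multiplicative part. Hence $e_0\in W$. It follows that $I$ acts trivially on $W^\perp/W$, and that its image in $\SL(W\cap L)$ is topologically generated by unipotent elements.

We claim that $I$ is transitive on the lines of $W$. The Serre dual $\cH_+^\vee$ is a one-dimensional formal group over $R$, since its reduction has slope $1/4$. Choose a coordinate on it, and let $Q$ be a geometric point of exact order $\pi^k$, with $k\geq1$. The coordinate of $Q$ is integral over $R$, is not a unit, and divides a power of $p$.

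After enlarging $M$, the product of the coordinates over the $I$-orbit of $Q$ lies in $R$. It is a non-unit dividing a power of $p$, so it is divisible by the prime element $\varpi$. Therefore some point of the orbit lies in the connected part of $\cH_+^\vee$ over $R'$. The Tate module of that connected part is the annihilator of $e_0$. Letting $k$ grow and using compactness of $I$ proves the claim.

Lemma \ref{lem:rankone} now gives (1). It also shows that the image of $I'$ is nontrivial modulo $\pi$. By transitivity, for every $e$ the image of $I\cap N_e$ is a subgroup of the transvection group $O_F$ that contains a unit. By (1) it is normalized by the diagonal torus, so it is stable under $O_F^{\times2}$. The squares of units generate $O_F$ additively, which proves (2).
\end{proof}

\subsection{Determination of the level}

\begin{proposition}\label{prop:level}
Suppose that $h=2\lfloor n/2\rfloor$, or that $h=0$ and $n$ is odd. Then $K_v^\circ=K_L^\circ$.
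\end{proposition}
\begin{proof}
For $n=3$ this follows from Proposition \ref{prop:lines}(2) and Lemmas \ref{lem:rankone} and \ref{lem:circ}. Let $n\geq4$.

If $h=0$, put $L'=L$ and $[\,,\,]=(\,,\,)$. Otherwise put $L'=\pi L^\sharp$ and $[\,,\,]=\pi^{-1}(\,,\,)$. Then $K_L$ is the stabilizer of $L'$, and $L'$ is a sum of unimodular hyperbolic planes and a lattice of rank at most one. Modulo $\pi$, the form is either symmetric and nondegenerate, or alternating with a radical of dimension at most one. By Hensel's lemma, the reductions of the primitive isotropic vectors are exactly the isotropic vectors outside the radical.

Fix a primitive isotropic vector $e\in L'$, and $f\in L'$ with $[f,e]=1$. The lattice $L_e=(e^\perp\cap L')/O_Fe$ has the same shape as $L'$ and contains a hyperbolic plane. There is a homomorphism
\[
K_L\cap N_e\longrightarrow L_e,\qquad g\longmapsto gf-f.
\]
Its kernel consists of transvections. The commutator of elements with images $y,y'$ is the transvection with parameter $\pm([y,y']-[y',y])$, and every element of the kernel has this form. Let $B_0\subset L_e$ be the image of $K_v\cap N_e$, which is a $\Z_p$-submodule. It suffices to prove that $B_0=L_e$.

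Let $B$ be the largest $O_F$-submodule of $B_0$, and let $a\in\Z_p^\times$ have order $p-1$. Let $w\in L_e$ be primitive and isotropic. Apply Proposition \ref{prop:planes} to the plane spanned by $e$ and a lift of $w$. It gives $t_w\in K_v$ with $t_we=ae$, acting on
\[
O_Fw,\qquad w^\perp/O_Fw,\qquad L_e/w^\perp
\]
by $a^{-1}$, $1$ and $a$ respectively. Passing to its prime-to-$p$ part, we may assume that $t_w$ has order $p-1$.

Conjugation by $t_w$ induces $at_w$ on $L_e$, so $B_0$ and $B$ are stable under $t_w$. The three eigenvalues are distinct modulo $p$, so $B_0$ is the sum of its eigenspaces. By Proposition \ref{prop:planes}(2) we have $[w,B_0]=O_F$. Hence $B_0$ contains the whole $a$-eigenspace of $L_e$. This eigenspace is an $O_F$-module, and so
\begin{equation}\label{eq:pair}
[w,B]=O_F\qquad\text{for every primitive isotropic }w\in L_e.
\end{equation}

Let $\ov B$ be the image of $B$ in $L_e/\pi L_e$, and let $\mathfrak r$ be the radical of that space. By \eqref{eq:pair}, the space $\ov B^\perp$ has no isotropic vector outside $\mathfrak r$. The eigenvectors of $t_w$ for $a^{\pm1}$ are isotropic and lie outside $\mathfrak r$. So $t_w$ acts trivially on $\ov B^\perp$.

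It follows that $\bar w$ is orthogonal to $\ov B^\perp$, that is, $\bar w\in\ov B+\mathfrak r$. Applying $t_w-1$ gives $\bar w\in\ov B$. The vectors $\bar w$ span $L_e/\pi L_e$, so $B=L_e$ by Nakayama's lemma.
\end{proof}

\section{The spinor cover}\label{sec:spin}
This section proves Theorem \ref{thm:spin}. Here $p\geq3$ and $L$ is self-dual.

\subsection{Singularities}
\begin{proof}[Proof of Theorem \ref{thm:spin}(1)]
The groups $K_L\cap N_e$ are pro-$p$, so they lie in $K_L^\spn$. By Lemmas \ref{lem:CM} and \ref{lem:ord}, the cover is \'etale over an ordinary point once $M$ is large. Since $\ov\cX_L$ is irreducible, purity shows that the cover is \'etale over the whole smooth locus of $\cX_L$.

Let $x$ be a worst point. The scheme \eqref{eq:odp} is a complete intersection of dimension $n\geq3$. So its punctured strict henselization at the origin is simply connected \cite[X, 3.4]{SGA2}. By Proposition \ref{prop:local}(2), the punctured strict henselization of $\cX_L$ at $x$ has a unique connected \'etale double cover, given by \eqref{eq:odp}. It remains to show that the spinor cover does not split at $x$.

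The point $x$ corresponds to a self-dual lattice $\Lambda\subset\bV$. An orthogonal basis of $\Lambda$ decomposes $\cH_x$ as $\mathbb E_1\times\dots\times\mathbb E_n$, where each factor is principally polarized of height two with an action of $O_F$. Each $\mathbb E_i$ has a unique lift $\cE_i$ of signature $(1,0)$ and a unique lift $\cE_i'$ of signature $(0,1)$.

The rational Tate modules of $\cE_i$ and $\cE'_i$ are non-isometric hermitian lines. This is the usual change of Hasse invariant between $V_v$ and $\bV$, and we recall the reason. Take an elliptic curve with complex multiplication by an imaginary quadratic field with completion $F$, and the same curve with the conjugate action. The linear maps between their first homology groups form a negative definite hermitian line. The linear quasi-isogenies between their reductions, together with zero, form a positive definite one. The two lines agree at every prime other than $p$, so they differ at $p$. This conclusion is independent of the polarizations. For $\cE_i$ and $\cE_i'$ the second line contains an isometry, so the first does not.

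Let $R$ be the complete local ring of $\cX_L$ at $x$. By the Serre--Tate theorem it is the flat deformation ring of $\cH_x$. The automorphism $g=(-1,-1,1,\dots,1)$ of $\cH_x$ therefore acts on the pair $(\Spec R,\cH_R)$.

Over $R\otimes C$, the spinor cover is obtained from the orthogonal local system $T_p\cH/\pi$ by pushing out along the spinor norm of the full orthogonal group. So $g$ acts on the cover. On the fiber over a fixed point $z$, it acts by the spinor norm of $g$ on $T_p\cH_z/\pi$. If the cover were split, this sign would be independent of $z$, because $\Spec(R\otimes C)$ is connected.

Consider the fixed points
\begin{equation}\label{eq:zj}
z_j=\cE_j'\times\prod_{i\neq j}\cE_i.
\end{equation}
At $z_j$, the spinor norm of $g$ is the determinant of the plane formed by the first two factors of the Tate module. Between $z_1$ and $z_3$ the first factor changes its isometry class and the second does not. A unit of $\Z_p$ is a norm from $F$ exactly when it is a square modulo $p$. So the two signs differ, and the cover is not split.
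\end{proof}

\subsection{The cover of a Bruhat--Tits stratum}
Let $\Lambda\subset\bV$ be a vertex lattice of type $2m>0$. The Lagrangian Grassmannian of $\Lambda^\sharp/\Lambda$ is covered by the translates of its big cell under $\mathrm{Sp}_{2m}(\F_p)$. The big cell is the space of symmetric $m\times m$ matrices $Z$. In it, $S_\Lambda$ is defined by $\operatorname{rank}(Z^{(p)}-Z)\leq1$, where $Z^{(p)}$ is the entrywise $p$-th power. Consider the double cover
\begin{equation}\label{eq:AS}
Z^{(p)}-Z=xx^t,\qquad x\in\mathbb A^m.
\end{equation}

\begin{lemma}\label{lem:stratum}
The covers \eqref{eq:AS} glue to a double cover $\widetilde S_\Lambda\to S_\Lambda$, \'etale away from the $\F_p$-points. On the punctured complete local scheme at each $\F_p$-point, it is isomorphic to the pullback of the spinor cover.
\end{lemma}
\begin{proof}
A change of chart has the form $Z'=(\alpha Z+\beta)J^{-1}$, where $J=\gamma Z+\delta$ and the coefficients are matrices over $\F_p$. Then
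\[
Z'^{(p)}-Z'=(J^{(p)})^{-t}\,xx^t\,J^{-1}.
\]
We have $J^{(p)}=J+\gamma xx^t$. Put $c=1+x^tJ^{-1}\gamma x$. Then $x^tJ^{-1}J^{(p)}=cx^t$, and $c=\det J^{(p)}/\det J=(\det J)^{p-1}$. Hence $Z'^{(p)}-Z'=x'x'^t$ with
\[
x'=(\det J)^{(1-p)/2}J^{-t}x.
\]
So the covers glue. They are \'etale where $x\neq0$.

The map $Z\mapsto Z^{(p)}-Z$ is \'etale. So the complete local ring of $S_\Lambda$ at an $\F_p$-point is the ring $S$ of even power series in $\F[[x_1,\dots,x_m]]$. Its punctured spectrum has a unique connected \'etale double cover, namely \eqref{eq:AS}.

By Proposition \ref{prop:BT}(1), $S_\Lambda$ is a closed subscheme of $\ov\cN$. So the maximal ideal $\mathfrak n$ of $S$ is generated by the images of the $y_iy_j$. Suppose the spinor cover split over the punctured spectrum of $S$. Since $S$ is normal, the $y_i$ would then define elements of $\mathfrak n$. This gives $\mathfrak n=\mathfrak n^2$, which is absurd.
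\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}(2)]
Suppose given a nonconstant morphism from $\bP^1_\F$ to $\cX_L^\spn$. By Lemma \ref{lem:basic} and Proposition \ref{prop:BT}(1), its projection to $\cX_L$ lifts to a nonconstant morphism $\bP^1\to S_\Lambda$ for some $\Lambda$.

By Lemma \ref{lem:stratum}, the pullbacks to $\bP^1$ of $\widetilde S_\Lambda$ and of the spinor cover have the same ramification after normalization. The second is split. So the first is unramified, hence split, and the morphism lifts to $\widetilde S_\Lambda$.

On a suitable chart we obtain a solution $(Z,x)$ of \eqref{eq:AS} in the function field of $\bP^1$. The diagonal entries satisfy
\[
Z_{ii}^p-Z_{ii}=x_i^2.
\]
This curve has genus $(p-1)/2\geq1$, so every $x_i$ is constant. Then \eqref{eq:AS} forces $Z$ to be constant, a contradiction. The extension property now follows from Lemma \ref{lem:graph}.
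\end{proof}

\subsection{The smooth model of the surface}
\begin{proof}[Proof of Theorem \ref{thm:spin}(3)]
Enlarge $M$ so that $2\pi=t^2$ with $t\in O_M$. After a linear change of variables, \eqref{eq:odp} becomes
\[
u_1u_2=(w-t)(w+t).
\]
Blow up the ideal $(u_1,w-t)$. On the chart $w-t=su_1$ we have $u_2=s(su_1+2t)$. On the chart $u_1=s'(w-t)$ we have $w+t=s'u_2$. Both charts are affine planes over $O_M$.

The blow-up is an isomorphism away from the singular point, and its fiber there is $\bP^1$. These \'etale local modifications therefore glue to a smooth proper algebraic space, as in \cite{Art}. Its generic fiber is unchanged.

It remains to arrange projectivity. The class group of the strict henselization at a singular point is $\Z$. Its two generators are $(u_1,w\pm t)$, and either may be blown up. Suppose that for each singular point there is a Weil divisor on $\cX_L^\spn$ that is not Cartier there. A general integral combination of these divisors has nonzero class at every singular point. At each point we choose the resolution on which this combination is relatively ample, and the resulting model is projective.

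The existence of such a divisor is preserved by \'etale pullback and by deck transformations. So we may fix one worst point $x\in\cX_L(\F)$, shrink $K^v$, and replace $x$ by any point above it.

We use a Kudla--Rapoport divisor \cite{KR}. Let $A_0$ be an abelian scheme over $O_M$ with complex multiplication by $O_E$, whose CM type consists of the embeddings occurring in $\Lie A$ with multiplicity at least $n-1$. Since $x$ is basic, $A_x$ is isogenous to the cube of the reduction of $A_0$. The $v$-adic completion of $\Hom_{O_E}(A_{0,\F},A_x)$ is the self-dual lattice $\Lambda$ attached to $x$.

Choose a homomorphism $\xi$ whose class $\bar\xi\in\Lambda/\pi\Lambda$ is nonzero and isotropic. It lies in a self-dual plane, so we can choose an orthogonal basis of $\Lambda$ whose third vector is orthogonal to $\xi$. Then $\xi$ lifts to the point $z_3$ of \eqref{eq:zj}. The other places above $p$ give no obstruction, since there the Hodge filtration is determined by the action of $O_E$.

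The scheme of $O_E$-linear homomorphisms $A_0\to A$ with the same norm as $\xi$ is finite and unramified over $\cX_L$. Its generic fiber is a smooth curve. Let $\cC$ be the closure of the geometric component through $(z_3,\xi)$.

There are finitely many homomorphisms of this norm at $x$. If $A[N']$ is trivialized, with $p\nmid N'$, those lying on $\cC$ are congruent to $\xi$ modulo $N'$. After shrinking $K^v$ we may therefore assume that $\xi$ is the only one. Then $\cC\to\cX_L$ is a closed immersion near $x$.

On the generic fiber of $\cC$, the geometric monodromy in $\SO_3(\F_p)$ fixes a nonzero isotropic vector. It is thus unipotent, and the spinor cover splits. After enlarging $M$, we obtain two distinct prime divisors $\cC^\pm$ on $\cX_L^\spn$, exchanged by the involution. Both pass through the point above $x$. We claim that they are not Cartier there.

By Proposition \ref{prop:local}(2), the tangent space of $\ov\cX_L$ at $x$ consists of the traceless self-adjoint endomorphisms $T$ of $\Lambda\otimes_{O_F}\F$. The deformed Hodge filtration is the graph of $T$. By Grothendieck--Messing theory, $\xi$ lifts in the direction $T$ exactly when $T\bar\xi=0$. These are three independent conditions. So the ideal of $\cC$ contains three elements whose reductions modulo $\varpi$ have linearly independent initial forms of degree two in the graded domain $\F[y_1,y_2,y_3]/(\sum y_i^2)$.

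If $\cC^\pm$ had local equations $f_\pm$, all three elements would be divisible by $f_+f_-$. Both factors are non-units, so the three initial forms would be proportional. This contradiction proves the claim.
\end{proof}

\section{Proof of the classification}\label{sec:proof}
In this section $p\geq5$. We treat the two types of lattice in Proposition \ref{prop:lines}(3) for which $\cX_L$ is singular.

\subsection{Self-dual lattices}

\begin{proposition}\label{prop:selfdual}
Suppose that $X_K$ has potentially good reduction, and that $K_v\subset K_L$ with $L$ self-dual. Then $n=3$ and $K_v=K_L^\spn$.
\end{proposition}
\begin{proof}
We have $K_v^\circ\subset K_L^\spn$. The proof of Proposition \ref{prop:lines}(1) gives a smooth model $\cU$ of $X_{K_v^\circ K^v}$ that is finite \'etale over the given model of $X_K$. Theorem \ref{thm:spin}(2) gives a morphism $f:\cU\to\cX_L^\spn$.

By Lemma \ref{lem:CM} and Proposition \ref{prop:BT}, there is a singular point $x$ of $\cX_L^\spn$. The stalk $\Psi_x$ has one-dimensional cohomology in degrees $0$ and $n-1$, and none in other degrees \cite[XV]{SGA7}.

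If $n$ is even, the group in degree $n-1$ is $\Q_\ell(-n/2)$ up to a character of finite order. It has weight $n$. There are no rational curves, so this contradicts Lemma \ref{lem:weights} with $Z=\{x\}$.

Thus $n$ is odd. Proposition \ref{prop:level} and Lemma \ref{lem:circ} give $K_v^\circ=K_L^\spn$. So $f$ is an isomorphism on generic fibers. It is also an isomorphism at the generic point of $\ov\cU$, since $\ov\cU$ is irreducible and the target is normal. Let $Y=f^{-1}(x)_{\rm red}$. Proper base change gives
\begin{equation}\label{eq:fiber}
H^i(Y,\Q_\ell)=H^i(\Psi_x).
\end{equation}
In particular $d=\dim Y=(n-1)/2$.

Suppose $n\geq5$, so that $d\geq2$. On an \'etale neighborhood of $x$, the form
\[
\sigma=(-1)^i\,\frac{dy_1\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_n}{y_i}
\]
is independent of $i$ and generates the relative canonical sheaf away from $x$. Its pullback generates $\Omega^{n-1}_{\cU/O_M}$ in codimension one, hence everywhere over this neighborhood. So on $\cU$ each $y_i$ is a unit times the Jacobian determinant of the other $y_j$.

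Take a general point of a $d$-dimensional component of $Y$. Choose formal coordinates $s_1,\dots,s_{n-1}$ on $\cU$ there, such that $Y$ has ideal $\mathfrak a=(\varpi,s_{d+1},\dots,s_{n-1})$. Let $r\geq1$ be maximal such that all $y_i$ lie in $\mathfrak a^r$.

The derivations $\partial/\partial s_1$ and $\partial/\partial s_2$ preserve $\mathfrak a^r$. Each Jacobian matrix therefore has two columns with entries in $\mathfrak a^r$. Hence all $y_i$ lie in $\mathfrak a^{2r}$, a contradiction.

So $n=3$. By \eqref{eq:fiber}, $Y$ is an irreducible curve with $H^1(Y,\Q_\ell)=0$, and its normalization is $\bP^1$. If $K_v=K_L$, the covering involution acts freely on $\cU$. It fixes $x$, so it preserves $Y$. But every automorphism of $\bP^1_\F$ has a fixed point. Therefore $K_v=K_L^\spn$.
\end{proof}

\subsection{Lattices of type $n-2$}

\begin{proposition}\label{prop:nonsplit}
Suppose that $n=2m$, that $V_v$ is not split, and that $K_v\subset K_L$ with $L$ of type $n-2$. Then $X_K$ does not have potentially good reduction.
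\end{proposition}
\begin{proof}
Suppose it does. Let $Z\subset\ov\cX_L$ be the basic locus. By Lemmas \ref{lem:basic} and \ref{lem:weights}, it suffices to find a nonzero class of weight $n$ in $H^{n-1}(Z,\Psi)$.

By Lemma \ref{lem:CM}, $Z$ is nonempty. Choose $\Lambda$ as in Proposition \ref{prop:BT}(2). By Proposition \ref{prop:lines}(1) we may shrink $K^v$. So we may assume that the uniformization identifies $\cZ(\Lambda)\cong\bP^{n-1}$, and the components meeting it, with the corresponding components of $Z$. Let
\[
D=\{\langle x,\Phi x\rangle=0\}\subset\cZ(\Lambda).
\]
This is a smooth hypersurface of degree $p+1$ and dimension $n-2$. Its primitive cohomology has dimension $b=(p^n+p)/(p+1)$.

Every $\F_p$-point of $\bP^{n-1}$ lies on $D$. So the trace of $\Phi$ on the primitive cohomology is $p^{n-1}=p^{m-1}p^m$. All its eigenvalues have absolute value $p^{m-1}$. Let $T\subset H^{n-2}(D,\Q_\ell)$ be the $\Phi$-stable complement of the generalized eigenspace for $p^{m-1}$. Then
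\[
\dim T\geq(b-p^m)/2\geq2.
\]
Classes in $T$ restrict to zero on every $\F_p$-rational linear subspace of $D$.

A superscript $\circ$ on a subvariety of $Z$ will denote removal of the worst points. By Proposition \ref{prop:local}(3), on $Z^\circ$ there is a distinguished triangle
\[
\Q_\ell\longrightarrow\Psi\longrightarrow R^1\Psi[-1]\longrightarrow,
\]
and $R^1\Psi$ is supported on the double locus. Away from the worst points the double locus is smooth of dimension $n-2$, so $D^\circ$ is open and closed in it. One of the two branches along $D^\circ$ is $\cZ(\Lambda)$, so $R^1\Psi|_{D^\circ}=\Q_\ell(-1)$.

Since $n-2\geq2$, removing finitely many points does not change compactly supported cohomology in degrees at least $n-2$. The triangle therefore gives a boundary map
\[
\partial:H^{n-2}(D,\Q_\ell)(-1)\longrightarrow H^n(Z,\Q_\ell).
\]
Its source has weight $n$. The part of weight $n$ of its target injects into the sum of the groups $H^n(Z',\Q_\ell)$, over the irreducible components $Z'$ of $Z$.

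By naturality, the $Z'$-component of $\partial\alpha$ depends only on the restriction of $\alpha$ to $D\cap Z'$. For $\alpha\in T(-1)$ and $Z'\neq\cZ(\Lambda)$, this restriction is zero by Proposition \ref{prop:BT}(2). For $Z'=\cZ(\Lambda)$, the group $H^n(Z',\Q_\ell)$ is one-dimensional. So there is a nonzero $\alpha\in T(-1)$ with $\partial\alpha=0$.

Lift $\alpha$ to a class of weight $n$ in $H^{n-1}_c(Z^\circ,\Psi)$, and let $\beta$ be its image in $H^{n-1}(Z,\Psi)$. The image of $\beta$ in $H^{n-2}(D^\circ,R^1\Psi)$ is the restriction of $\alpha$. This restriction is nonzero, since $D$ is smooth of dimension $n-2$ and $D\setminus D^\circ$ is finite. So $\beta\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The two listed levels have potentially good reduction by Proposition \ref{prop:local}(1) and Theorem \ref{thm:spin}(3).

Conversely, suppose that $X_K$ has potentially good reduction. Choose a vertex lattice $L$, of type $h$, with $K_v\subset K_L$. Proposition \ref{prop:lines}(3) leaves three cases.
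\begin{itemize}
\item If $h=2\lfloor n/2\rfloor$, then $K_v=K_L$ by Proposition \ref{prop:level} and Lemma \ref{lem:circ}.
\item If $h=0$, then $n=3$ and $K_v=K_L^\spn$ by Proposition \ref{prop:selfdual}.
\item The case where $h=n-2$ and $V_v$ is not split is excluded by Proposition \ref{prop:nonsplit}.\qed
\end{itemize}

\end{document}
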